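\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\bL{\mathbb L}\def\bP{\mathbb P}
\def\bs{{\bm s}}\def\bN{{\bm N}}\def\cC{\mathcal C}\def\cM{\mathcal M}\def\cG{\mathcal G}\def\cO{\mathcal O}\def\sD{\mathscr D}
\def\Rmk{\mathrm{Rmk}}\def\Crit{\mathrm{Crit}}\def\Pol{\mathrm{Pol}}\def\VP{\mathrm{VP}}\def\lc{\mathrm{lc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gr}{gr}

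\title{Polar hyperplanes of the motivic zeta function beyond the remarkable ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tuple of divisors on a smooth complex variety we enlarge the set of remarkable polar hyperplanes of \v Cmrlec, Kurokboev, Shi, and Zuo. The new hyperplanes, called critical, are again computed combinatorially from any log resolution. For plane curve germs, with any splitting and any multiplicities, they form the entire polar locus.

For effective divisors in any dimension, we also prove that every boundary divisor of the log canonical model gives, up to resonance, a polar hyperplane of a local zeta function. In particular the non-resonant ones are polar. An example shows that resonance cannot be ignored.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n$ and let $\underline D=(D_1,\ldots,D_r)$ be a tuple of divisors on $X$, effective or not. A log resolution writes the motivic zeta function of $\underline D$ as a sum of fractions. Deciding which denominators survive is one of the obstacles to the monodromy conjecture. Extending \cite{BPSZ}, \v Cmrlec, Kurokboev, Shi, and Zuo \cite{CKSZ} found a combinatorial set of survivors, the remarkable hyperplanes. These survive because all the relevant terms are positive. We give two results that apply when terms of both signs occur.

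Let $U$ be the complement of the supports of the $D_i$. Let $\rho:Y\to X$ be a log resolution which is an isomorphism over $U$, and let $E=\bigcup_{j\in S}E_j$ be the divisor $Y\setminus U$. Write $\bN_j=(\ord_{E_j}D_i)_i$, let $\nu_j$ be the log discrepancy of $E_j$, and put $v_j=(\bN_j,\nu_j)$. For $p=(\bm m,c)\in\R^r\times\R$ set
\[
\ell_p(\bs)=\bm m\cdot\bs+c,\qquad \ell_j=\ell_{v_j},\qquad H_j=\{\bs\in\R^r\mid \ell_j(\bs)=0\}.
\]
The motivic zeta function along a closed subset $\Sigma\subset X$ is
\begin{equation}\label{eqZ}
Z_\Sigma(\bm T)=\sum_{I\subset S}[E_I^\circ\cap\rho^{-1}\Sigma]\prod_{j\in I}\frac{(\bL-1)\bL^{-\nu_j}\bm T^{\bN_j}}{1-\bL^{-\nu_j}\bm T^{\bN_j}},
\end{equation}
where $E_I^\circ$ is the set of points lying on exactly the components indexed by $I$. Polar hyperplanes and their orders are meant as in \cite[\S2]{CKSZ}. We denote the set of polar hyperplanes by $\Pol_\Sigma$.

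Let $\bm a\in\Z^r$ and let $L\subset\Z^r$ be a sublattice of full rank. Call $I$ \emph{$(\bm a,L)$-admissible} if $E_I^\circ\cap\rho^{-1}\Sigma\ne\varnothing$ and $\bm a\in L+\sum_{j\in I}\Z\bN_j$. A hyperplane is \emph{remarkable} if, for some $(\bm a,L)$, it spans a facet of
\begin{equation}\label{eqlct}
\{\bs\mid \ell_j(\bs)\ge0\text{ whenever $j$ belongs to an admissible }I\}.
\end{equation}
By \cite[Theorem 1.5 and Remark 3.14]{CKSZ}, the set $\Rmk_\Sigma$ of remarkable hyperplanes does not depend on $\rho$ and is contained in $\Pol_\Sigma$.

\begin{subs}{\bf Critical hyperplanes.}
Let $d_I$ be the codimension of $E_I^\circ\cap\rho^{-1}\Sigma$ in $E_I^\circ$, and let $c_I$ be its number of top-dimensional components. We omit the $I$ for which this set is empty. If $\Sigma=X$, all $d_I$ are zero. For $\bs\notin\bigcup_jH_j$ and $p\in\Z^{r+1}$, define the finite signed count
\[
e_\bs(p)=\sum_I(-1)^{\#\{j\in I\mid\ell_j(\bs)<0\}}\,c_I\cdot
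\#\Big\{k\in\Z^I\ \Big|\ k_j>0\Leftrightarrow\ell_j(\bs)>0,\ \ \sum_{j\in I}k_jv_j+(\bm0,d_I)=p\Big\}.
\]

A hyperplane $H$ will always be written as $\{\ell_\eta=0\}$, with $\eta=(\bm h,h_0)\in\Z^{r+1}$ primitive and $h_0>0$. We say that $E_j$ is \emph{on} $H$ if $H_j=H$. A point $\bs\in H$ is \emph{generic} if it lies on no other rational affine hyperplane. For generic $\bs$, take points $\bs^\pm$ close to $\bs$ with $\pm\ell_\eta(\bs^\pm)>0$ and put
\[
J_\bs(p)=e_{\bs^+}(p)-e_{\bs^-}(p).
\]
By \cite[Theorem 2.5]{CKSZ}, the locus of arcs centered in $\Sigma$ with contact vector $\bm m$ has codimension
\begin{equation}\label{eqC}
C_{\bm m}=\min\Big\{d_I+\sum_{j\in I}k_j\nu_j\ \Big|\ I\subset S,\ k\in\Z_{>0}^I,\ \sum_{j\in I}k_j\bN_j=\bm m\Big\},
\end{equation}
with $\min\varnothing=\infty$. Set
\[
\delta^{\bm a,L}(\bs)=\max\big\{0,\ \liminf\,(C_{\bm m}+\bm m\cdot\bs)\big\},
\]
where $\bm m\in\bm a+L$ tends to infinity with $\bm m/|\bm m|\to\bm h/|\bm h|$.
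\end{subs}

\begin{definition}
The hyperplane $H$ is \emph{$(\bm a,L)$-critical} if $J_\bs(p)\ne0$ for some generic $\bs\in H$ and some $p=(\bm m,c)\in\Z^{r+1}$ such that
\begin{equation}\label{eqrange}
\bm m\in\bm a+L,\qquad \ell_p(\bs)<\delta^{\bm a,L}(\bs)+1.
\end{equation}
Denote by $\Crit_\Sigma$ the set of hyperplanes that are critical for some $(\bm a,L)$.
\end{definition}

\begin{theorem}\label{ThmA}
Let $\underline D$ be any tuple of divisors on $X$ and let $\Sigma\subset X$ be closed. Let $N$ be a sufficiently divisible positive integer. Then:
\begin{enumerate}
\item In the range \eqref{eqrange}, the integers $J_\bs(p)$ do not depend on $\rho$. Hence neither does $\Crit_\Sigma$.
\item $\Rmk_\Sigma\subset\Crit_\Sigma\subset\Pol_\Sigma$.
\item In the range \eqref{eqrange}, $l\mapsto J_\bs(p+lN\eta)$ is a polynomial. If it is nonzero of degree $o-1$, then $H$ is polar of order at least $o$.
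\item Every critical hyperplane is $(\bm a,N\Z^r)$-critical for some $\bm a\in\{0,\ldots,N-1\}^r$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Let $\Sigma=X$, and let $\Delta_\bs$ be the dual complex of the union of the $E_j$ with $\ell_j(\bs)<0$. Then $e_\bs(0)=1-\chi(\Delta_\bs)$. So every hyperplane across which $\chi(\Delta_\bs)$ jumps is polar.

(2) The strict inequality in \eqref{eqrange} is needed for part (1) of the theorem. For a line in $X=\Sigma=\mathbb A^2$, $\bm a=0$ and $s=-1$, we have $\delta=0$. Blowing up a point of the line changes $J_s(0,1)$ from $0$ to $1$.
\end{remark}

\begin{subs}{\bf Plane curves.}
If a reduced multibranch plane curve germ is split into all its branches, every polar hyperplane is remarkable \cite[Theorem 1.13]{CKSZ}. This fails for other splittings: a germ can have one remarkable number and arbitrarily many poles, see Example \ref{exMany}. Critical hyperplanes need no assumption on the splitting.
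\end{subs}

\begin{theorem}\label{ThmB}
If $n=2$, all $D_i$ are effective, and $x\in X\setminus U$, then $\Crit_x=\Pol_x$.
\end{theorem}

\begin{subs}{\bf The log canonical model.}\label{subsLC}
Let $(X^\lc,B^\lc)\to X$ be the log canonical model of $X$ with the reduced boundary $X\setminus U$, see \cite{OX}. The components of $B^\lc$ appear among the $E_j$, and we call them \emph{lc divisors}. For effective $\underline D$, every remarkable hyperplane comes from an lc divisor. Moreover, the hyperplane of every lc divisor lies in the zero locus of the Bernstein--Sato ideal \cite[Theorems A.4 and A.5]{CKSZ}, \cite{BSZ26}. It is then natural to ask whether every lc divisor gives a polar hyperplane, compare the question on birational poles in \cite{BBNV}. We show that this holds up to resonance.

Let $Q$ be an lc divisor with $\bN_Q\ne\bm0$, and write $H_Q=\{\bm h\cdot\bs+h_0=0\}$ as above. Call $E_k$ \emph{resonant} if $\ell_k$ is a constant integer on $H_Q$, equivalently if $\bN_k\in\Z\bm h$. On the resonant components consider the equivalence relation generated by $E_j\cap E_k\ne\varnothing$ and by $H_j=H_k$. The class $\cC$ of $Q$ is its \emph{resonance class}. Put
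\[
\chi(\cC,\Sigma)=\sum_{k\in\cC}\chi(E_k^\circ\cap\rho^{-1}\Sigma).
\]
\end{subs}

\begin{theorem}\label{ThmC}
Let $\rho$ be projective and let $Q$ and $\cC$ be as above. Suppose that all $D_i$ are effective, or more generally that $\bN_k\in\Z_{>0}\bm h$ for all $k\in\cC$. Then:
\begin{enumerate}
\item Every Zariski open set meeting $\rho(Q)$ contains a point $x$ with $\chi(\cC,x)\ne0$.
\item For every such $x$ there is $k\in\cC$ with $H_k\in\Pol_x$.
\item If $\rho$ maps every member of $\cC$ to a point, one can take $x=\rho(Q)$, and there is also $k\in\cC$ with $H_k\in\Pol_X$.
\end{enumerate}
\end{theorem}

If all members of $\cC$ are on $H_Q$, the hypothesis holds, and we obtain:

\begin{corollary}\label{CorD}
Let $\underline D$ be any tuple of divisors and let $Q$ be an lc divisor with $\bN_Q\neq\bm0$. Suppose that on some projective log resolution no component on $H_Q$ meets a component $E_k$ for which $\ell_k|_{H_Q}$ is a nonzero constant integer. Then $H_Q\in\Pol_x$ for some $x\in X$.
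\end{corollary}

For $r=1$ the hypothesis says that $\nu_k-N_k\nu_Q/N_Q\notin\Z\setminus\{0\}$ for these neighbors. For $r>1$ it only concerns neighbors with $\bN_k$ proportional to $\bN_Q$. It cannot be dropped. In Example \ref{exRes} an lc divisor has a single resonant neighbor, and its hyperplane is not polar for any $\Sigma$. In the other direction, critical hyperplanes need not come from lc divisors, see Example \ref{exCone}. We do not determine the whole polar locus for $n\ge3$.

\begin{subs}{\bf Earlier work.}
The poles for plane curves were determined by Veys \cite{Vey95}. What is new in Theorem \ref{ThmB} is that a criterion valid in all dimensions finds all of them. Rodrigues described the poles of orders $n-1$ and $n$ \cite{Rod04} and gave geometric criteria for poles in dimension three \cite{Rod05}. The sign rule in $e_\bs$ is the cone flipping of Lawrence and Varchenko \cite{Law,Var}. For hyperplane arrangements, an Euler characteristic similar to $\chi(\Delta_\bs)$ was used in \cite{BSZ24} to find poles for generic multiplicities.

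Non-resonance conditions and non-vanishing of twisted forms were used by Loeser \cite{Loe88,Loe90} to produce roots of $b$-functions, see also Esnault--Viehweg \cite{EV}. The non-vanishing results for lc divisors in \cite{BSZ26} and \cite[Appendix]{CKSZ} serve the same purpose. We take the auxiliary function of Lemma \ref{lemExp} from the latter, and Lemma \ref{lemLat} adapts their argument, which rests on Davis--Yang \cite{DY}. We add two steps: locating the non-vanishing in one resonance class of an arbitrary resolution, and deducing a pole from it.
\end{subs}

\section{Preliminary material}

\begin{subs}{\bf Virtual Poincar\'e specialization.}
Recall that $\VP(\bL)=w^2$. For a variety $V$, the polynomial $\VP(V)$ has degree $2\dim V$, its leading coefficient counts the top-dimensional components, and its value at $w=-1$ is $\chi(V)$. For $p=(\bm m,c)\in\Z^r\times\frac12\Z$ put $\xi^p=\bm T^{\bm m}w^{-2c}$, and let $\xi_j=\xi^{v_j}$. The rational function
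\begin{equation}\label{eqP}
P=w^{-2n}\VP(Z_\Sigma)=\sum_IA_I(w)\prod_{j\in I}\frac{\xi_j}{1-\xi_j},\qquad A_I=c_Iw^{-2d_I}+\text{lower powers of }w,
\end{equation}
does not depend on $\rho$.

Let $N\eta$ be a positive common multiple of the $v_j$ with $H_j=H$. Polar orders do not increase under $\VP$. So if $H$ has order at most $o$ for $Z_\Sigma$, where $o=0$ means that $H$ is not polar, then
\begin{equation}\label{eqorder}
(1-\xi^{N\eta})^o\,P\prod_{H_j\ne H}(1-\xi_j)\quad\text{is a Laurent polynomial in $w$ and $\bm T$.}
\end{equation}
\end{subs}

\begin{subs}{\bf Laurent expansions.}
Let $\bs\notin\bigcup_jH_j$. Consider the ring of formal sums $\sum_pb_p\xi^p$ which, for each $C$, have finitely many terms with $\ell_p(\bs)\le C$. In this ring $1-\xi_j$ is invertible and
\begin{equation}\label{eqflip}
\frac{\xi_j}{1-\xi_j}=\sum_{k>0}\xi_j^k\ \text{ if }\ell_j(\bs)>0,\qquad
\frac{\xi_j}{1-\xi_j}=-\sum_{k\le0}\xi_j^k\ \text{ if }\ell_j(\bs)<0.
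\end{equation}
Let $b_\bs(p)$ be the coefficient of $\xi^p$ in the resulting expansion of $P$. It depends only on $P$ and $\bs$. For generic $\bs\in H$ put $\widetilde J_\bs(p)=b_{\bs^+}(p)-b_{\bs^-}(p)$. This is independent of $\rho$, since the same $\bs^\pm$ can be used for any two resolutions.
\end{subs}

\begin{lemma}\label{lemJump}
If $H$ has order at most $o$ for $Z_\Sigma$, then $l\mapsto\widetilde J_\bs(p+lN\eta)$ is a polynomial of degree less than $o$. It is zero if $o=0$.
\end{lemma}
\begin{proof}
For $H_j\ne H$, the expansions of $(1-\xi_j)^{-1}$ at $\bs^+$ and $\bs^-$ coincide. By \eqref{eqorder}, so do those of $(1-\xi^{N\eta})^oP$. Hence the $o$-th finite difference of the function vanishes.
\end{proof}

\section{Critical hyperplanes}

Fix $H$, a generic $\bs\in H$, and $(\bm a,L)$. Write $\delta=\delta^{\bm a,L}(\bs)$ and assume $N\Z^r\subset L$. Call $(I,k)$, with $k\in\Z^I$, a \emph{relevant pair} if $I$ contains a component on $H$, $\sum k_j\bN_j\in\bm a+L$, and $k_j>0\Leftrightarrow\ell_j(\bs)>0$ for all $j\in I$ not on $H$. Its \emph{depth} is $d_I+\sum k_j\ell_j(\bs)$.

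\begin{lemma}\label{lemDepth}
Every relevant pair has depth at least $\delta$.
\end{lemma}
\begin{proof}
The depth is a sum of non-negative terms. Suppose first that $\ell_i(\bs)<0$ for some $i\in I$. Make all $k_j$ positive by adding multiples of $N$. Then add $Nl$ to $k_i$, and add $Nl^2$ to the coordinates on $H$. As $l\to\infty$, the vectors $\bm m=\sum k_j\bN_j\in\bm a+L$ tend to infinity in the direction of $\bm h$. By \eqref{eqC}, $C_{\bm m}+\bm m\cdot\bs\to-\infty$. Hence $\delta=0$.

Otherwise, add $Nl$ to the coordinates on $H$. This keeps the depth fixed and makes $k$ positive for large $l$. By \eqref{eqC}, the lower limit defining $\delta$ is at most the depth.
\end{proof}

\begin{lemma}\label{lemEq}
In the range \eqref{eqrange} we have $\widetilde J_\bs(p)=J_\bs(p)$.
\end{lemma}
\begin{proof}
Expand \eqref{eqP} using \eqref{eqflip}. If $I$ has no component on $H$, it contributes equally at $\bs^+$ and $\bs^-$. Any other contribution to the coefficient of $\xi^p$ comes from a relevant pair $(I,k)$ and a term $w^{-2(d_I+i)}$ of $A_I$, where $i\in\frac12\Z_{\ge0}$ and $p=\sum k_jv_j+(\bm0,d_I+i)$. Since $p$ is integral, so is $i$. Lemma \ref{lemDepth} gives $\delta+i\le\ell_p(\bs)<\delta+1$, so $i=0$. The contributions with $i=0$ are those counted by $J_\bs(p)$.
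\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{ThmA}.}
Part (1) follows from Lemma \ref{lemEq}, since $\widetilde J_\bs$ and $C_{\bm m}$ are intrinsic. The inclusion $\Crit_\Sigma\subset\Pol_\Sigma$ follows from Lemmas \ref{lemJump} and \ref{lemEq}. So does (3), because \eqref{eqrange} is stable under $p\mapsto p\pm N\eta$. For $L'\subset L$ and $\bm m\in\bm a+L$ we have $\delta^{\bm m,L'}\ge\delta^{\bm a,L}$. As $\Crit_\Sigma$ is finite, this gives (4).

It remains to show that a hyperplane $H$ spanning a facet of \eqref{eqlct} is critical. Choose a generic $\bs$ in that facet. All $j$ in admissible sets satisfy $\ell_j(\bs)\ge0$, with equality exactly for the components on $H$. Some admissible set contains a component on $H$, so there are relevant pairs with $k$ positive. Let $(I,k)$ be one of minimal depth $\delta_0$.

An admissible $I'$ with no component on $H$ has only finitely many positive $k'$ with $d_{I'}+\sum k'_j\ell_j(\bs)<\delta_0$. Therefore \eqref{eqC} gives $\delta\ge\delta_0$. Take $i\in I$ on $H$ and put
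\[
p=\sum_{j\in I}k_jv_j+(\bm0,d_I)+lNv_i,\qquad l\gg0.
\]
Then $\ell_p(\bs)=\delta_0$, so $p$ satisfies \eqref{eqrange}. Only admissible sets contribute to $e_{\bs^+}(p)$, all with positive sign, and $I$ does contribute. Thus $e_{\bs^+}(p)>0$. On the other hand $\ell_p(\bs^-)<0$ for large $l$, while $e_{\bs^-}$ is supported on vectors $p'$ with $\ell_{p'}(\bs^-)\ge0$. Thus $e_{\bs^-}(p)=0$ and $J_\bs(p)>0$. \hfill$\Box$
\end{subs}

\section{Plane curves}

\begin{subs}{\bf Numerical data.}\label{subsNum}
Let $n=2$, let the $D_i$ be effective, and let $\rho$ be the minimal embedded resolution of the germ at $x$. We count each analytic branch as a separate component, which changes neither $Z_x$ nor $e_\bs$. Let $E_j$ be exceptional, with $E_j^2=-\kappa$ and neighbors $E_1,\ldots,E_t$. It is a \emph{rupture component} if $t\ge3$. The projection and adjunction formulas give
\begin{equation}\label{eqadj}
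v_1+\cdots+v_t=\kappa v_j+(\bm0,t-2).
\end{equation}
We use two known facts for a single, possibly non-reduced, germ, see \cite[Proposition II.3.1]{Loe88} and \cite[\S3]{Vey95}.
\begin{enumerate}
\item[(a)] $\nu_i-N_i\nu_j/N_j<1$ for every neighbor $E_i$ of an exceptional $E_j$.
\item[(b)] The components with minimal $\nu/N$ form a connected part of the dual tree, and $\nu/N$ increases strictly along every path leaving this part.
\end{enumerate}
\end{subs}

\begin{subs}{\bf Proof of Theorem \ref{ThmB}.}
If there is only one candidate hyperplane, it is remarkable. So we may assume that the reduced curve is singular at $x$. By Theorem \ref{ThmA}, it suffices to show that each candidate hyperplane $H$ is either critical or not polar.

Choose a rational point $\bs\in H$ with negative coordinates and on no other candidate hyperplane. If all $\ell_k(\bs)\ge0$, then $H$ spans a facet of \eqref{eqlct} for $\bm a=\bm0$, so it is critical. Suppose this is not the case, and apply (a) and (b) to an integral multiple of $-\sum s_iD_i$. By (b), the values $\alpha_i=\ell_i(\bs)$ at the neighbors of any $E_j$ on $H$ can be ordered so that
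\[
\alpha_1<0<\alpha_2,\ldots,\alpha_t.
\]
In particular no two components on $H$ meet. By (a), $\alpha_i<1$ if $E_j$ is exceptional. These inequalities persist when we replace $\bs$ by a nearby generic point of $H$.

Suppose first that every $E_j$ on $H$ is exceptional with $t\le2$. Write here $\xi_i=\bL^{-\nu_i}\bm T^{\bN_i}$. By \eqref{eqadj}, the terms of \eqref{eqZ} involving $E_j$ add up to $(\bL-1)\xi_j/(1-\xi_j)$ times
\[
\frac{\bL(1-\xi_j^\kappa)}{1-\xi_1}\quad(t=1),\qquad \frac{(\bL-1)(1-\xi_j^\kappa)}{(1-\xi_1)(1-\xi_2)}\quad(t=2).
\]
So $H$ is not polar.

Suppose now that a branch or a rupture component is on $H$. For $E_j$ on $H$ write $v_j=m_j\eta$. The two expansions in \eqref{eqflip} differ by $\sum_{k\in\Z}\xi_j^k$. Hence $J_\bs$ is $N\eta$-periodic and, as series in positive real powers of $z$ with a constant term,
\[
\sum_{p\in\Z^{r+1}/\Z N\eta}J_\bs(p)\,z^{\ell_p(\bs)}=\sum_{H_j=H}\frac N{m_j}R_j,\qquad
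R_j=\epsilon_j-\frac1{1-z^{|\alpha_1|}}+\sum_{i=2}^t\frac{z^{\alpha_i}}{1-z^{\alpha_i}}.
\]
Here $\epsilon_j=1$ for an exceptional component and $\epsilon_j=0$ for a branch. For a branch, the lowest term of $R_j$ is $-1$. For an exceptional component, \eqref{eqadj} gives $\sum\alpha_i=t-2$. So $R_j=-z/(1-z)$ if $t=1$, and $R_j=0$ if $t=2$. If $t\ge3$, then for every $i\ge2$
\[
|\alpha_1|=\alpha_i-\sum_{i'\ne1,i}(1-\alpha_{i'})<\alpha_i<1,
\]
and the lowest term of $R_j$ is $-z^{|\alpha_1|}$. All lowest terms are negative, and at least one has exponent less than $1$. Thus $J_\bs(p)\ne0$ for some $p$ with $\ell_p(\bs)<1$, and $H$ is critical. \hfill$\Box$
\end{subs}

\section{Divisors on the log canonical model}

We keep the notation and assumptions of Theorem \ref{ThmC}.

\begin{subs}{\bf From Euler characteristics to poles.}
The next proof uses a multivariable form of the twisted topological zeta functions of \cite{DL92}.
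\end{subs}

\begin{proposition}\label{propChi}
If $\chi(\cC,\Sigma)\ne0$, then $H_k\in\Pol_\Sigma$ for some $k\in\cC$.
\end{proposition}
\begin{proof}
For resonant $E_k$ write $\bN_k=m_k\bm h$. Fix an integer $q\ge1$. The group $\Z^r/\Z q\bm h$ has cyclic torsion, so it embeds in $\C^*$. Choose $\bm\tau\in(\C^*)^r$ such that $\bm\tau^{\bm m}=1$ exactly for $\bm m\in\Z q\bm h$, and choose $\bm\lambda\in\R^r$ with $\bm h\cdot\bm\lambda=1$. In \eqref{eqP} substitute $w=-e^{\varepsilon/2}$ and $T_i=\tau_ie^{-\varepsilon\lambda_it}$, and call the result $P_\varepsilon(t)$.

As $\varepsilon\to0^+$, the factor $(w^2-1)\xi_k/(1-\xi_k)$ tends to $1/(m_kt+\nu_k)$ if $\bN_k\in\Z q\bm h$, and to $0$ otherwise. So, locally uniformly off a finite set, $P_\varepsilon$ tends to
\[
Z^{(q)}(t)=\sum_I\chi(E_I^\circ\cap\rho^{-1}\Sigma)\prod_{k\in I}\frac1{m_kt+\nu_k},
\]
where $I$ runs over the sets of resonant components with $q\mid m_k$ for all $k\in I$.

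Assume that no $H_j$ with $j\in\cC$ is polar. Fix $j\in\cC$. By \eqref{eqorder}, $P_\varepsilon$ is holomorphic on a fixed disc around $-\nu_j/m_j$ for all small $\varepsilon$, because the factors $1-\xi_k$ with $H_k\ne H_j$ do not vanish there. By Cauchy's formula, $Z^{(q)}$ is holomorphic at $-\nu_j/m_j$.

Let $Z^{(q)}_\cC$ be the part of the sum with $\varnothing\ne I\subset\cC$. By the definition of $\cC$, the other nonzero terms involve no member of $\cC$ and have no pole at any $-\nu_j/m_j$ with $j\in\cC$. Hence $Z_\cC^{(q)}$ has no poles. It vanishes at infinity, so it is zero. Its coefficient of $1/t$ at infinity gives
\[
\sum_{k\in\cC,\ q\mid m_k}\frac{\chi(E_k^\circ\cap\rho^{-1}\Sigma)}{m_k}=0.
\]
Multiply by Euler's totient of $q$ and sum over $q$. Since all $m_k>0$, we get $\chi(\cC,\Sigma)=0$.
\end{proof}

\begin{subs}{\bf Nearby cycles.}\label{subsNear}
Until the proof of Theorem \ref{ThmC}, we replace $X$ by an affine open set meeting $\rho(Q)$ and assume the following. There is a nowhere vanishing $n$-form $\omega$, the divisors $D_i=\Div f_i$ are principal, and $U=\{f\ne0\}$ for a regular function $f$. Fix a generic $\bs\in H_Q$. Then $E_k$ is resonant if and only if $\bN_k\cdot\bs\in\Z$. Let $u$ be a variable, let $A=\C[u]_{(u)}$, and put
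\[
\nabla=d+\sum_is_i\frac{df_i}{f_i}+u\frac{df}f.
\]
We use right $\sD$-modules. Let $\cM=\Omega^n_Y(*E)\otimes A$, with its $\sD_Y$-action twisted by $\nabla$.

We recall Beilinson's construction \cite{Bei}. For $k\gg0$, the $\sD_Y\otimes A$-submodule $\cM_!\subset\cM$ generated by $f^k\omega$ is independent of $k$. The quotient $\Psi=\cM/\cM_!$ is regular holonomic. It corresponds to the unipotent perverse nearby cycles, along $f\circ\rho$, of the rank one local system defined by $\prod f_i^{s_i}$. Nearby cycles commute with proper direct image, so $\rho_+\Psi$ corresponds to a perverse sheaf on $X$.

Up to a shift, the stalk of these nearby cycles at a point of $E_I^\circ$ is the Koszul complex over $\C[[u]]$ on the elements $\exp(-2\pi i(\bN_k\cdot\bs+u\ord_{E_k}f))-1$, $k\in I$. It is acyclic unless all $k\in I$ are resonant. Its Euler characteristic is zero if $|I|\ge2$, and its cohomology is one-dimensional if $I$ is a single resonant component.

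The union of the members of $\cC$ is disjoint from the other resonant components. Hence $\Psi=\Psi_\cC\oplus\Psi'$ according to supports. Being a direct summand of $\rho_+\Psi$, the complex $\rho_+\Psi_\cC$ corresponds to a perverse sheaf $\mathcal P$. By proper base change,
\begin{equation}\label{eqstalk}
\chi(\mathcal P_x)=(-1)^{n-1}\chi(\cC,x).
\end{equation}
Our goal is to prove that $\mathcal P\ne0$. The ``only if'' part of the next lemma is \cite[Lemma A.16]{CKSZ}.
\end{subs}

\begin{lemma}\label{lemExp}
A component $Q$ of $E$ is an lc divisor if and only if there are $0\ne\phi\in\cO(U)$ and $a\in\Z_{>0}$ such that $\nu_v+v(\phi)/a\ge0$ for all prime divisors $v$ over $X$, with equality exactly for $v=Q$.
\end{lemma}
\begin{proof}
Represent $K_{X^\lc}+B^\lc$ by the ample divisor $\Theta=\sum\nu_BB$, the sum being over the components of $B^\lc$. For $C=\Div\phi+a\Theta$ we have
\[
\nu_v+v(\phi)/a=A_{X^\lc,B^\lc}(v)+v(C)/a,
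\]
where the log discrepancy $A_{X^\lc,B^\lc}(v)$ is non-negative.

Let $Q$ be an lc divisor. Take a smooth open subset of $X^\lc$ meeting $Q$ on which $B^\lc$ is smooth and equal to $Q$. For $a$ large and divisible, choose $\phi$ so that $C$ is effective, contains the complement of this subset, and does not contain $Q$. Then $\phi$ is regular on $U$, and both terms on the right vanish exactly for $v=Q$.

Conversely, given $\phi$ and $a$, the divisor $C$ is effective and does not contain the center of $Q$. A component of $B^\lc$ through this center is not in $C$, so it gives equality. Hence it is $Q$.
\end{proof}

\begin{subs}{\bf Logarithmic complexes.}
Fix $\phi$ and $a$ as in Lemma \ref{lemExp}. Put $g=f^b\phi$, with $b$ so large that $g\in f\cO(X)$. Let $Y'\to Y$ be a projective log resolution of $g$ which is an isomorphism over $\{g\ne0\}$. Let $B=\sum B_k$ be the reduced divisor of $g$ on $Y'$. We use the notation $\bN_k,\nu_k$ also for the $B_k$, and put $n_k=\ord_{B_k}f$.

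Let $W$ be $X$ or $Y$, and let $\pi:Y'\to W$ be the natural map. For an integral divisor $G=\sum G_kB_k$ define
\[
K_W(G)=R\pi_*\big(\Omega^{n+\bullet}_{Y'}(\log B)(G)\otimes_{\pi^{-1}\cO_W}\pi^{-1}\sD_W[u]\big).
\]
In local coordinates $x_i$ on $W$, the differential is $\beta\otimes R\mapsto\nabla\beta\otimes R+\sum dx_i\wedge\beta\otimes\partial_iR$. This complex is the $\sD$-module direct image of a complex of induced modules on $Y'$. So $\rho_+K_Y(G)=K_X(G)$. The direct limit of the $K_W(G)$ over all $G$ is $\cG_W=\Omega_W^n[1/g][u]$, with the twisted action.

In cohomological degree $i$, let $F_p$ be spanned by the terms whose order plus degree in $u$ is at most $p+i$. Then $F_{-1}=0$, and $F_0$ is $\Omega^n_{Y'}(\log B)(G)$ placed in degree $0$. The associated graded complex does not depend on $\bs$.
\end{subs}

\begin{lemma}\label{lemHom}
The cohomology of the cone of $K_W(G-B_k)\to K_W(G)$ is killed by $\bN_k\cdot\bs-G_k+n_ku$. For the associated graded complexes, it is killed by $n_ku$.
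\end{lemma}
\begin{proof}
Let $y$ be a local coordinate defining $B_k$. The restriction to $B_k$ of the logarithmic vector field $y\partial_y$ is independent of the coordinates. Contraction with it acts on the quotient complex on $Y'$. By Cartan's formula it is a homotopy between zero and multiplication by $\bN_k\cdot\bs-G_k+n_ku$, since the functions $y\partial_y(x_i)$ vanish on $B_k$. It maps $F_p$ to $F_{p+1}$, and taking symbols gives the second claim.
\end{proof}

We need the following consequence of Saito's strictness theorem \cite[Theorem 8.1]{MP}. Let $\Delta$ be an effective rational multiple of a principal divisor on $W$, with support $\{g=0\}$, and let $G=-\lceil\pi^*\Delta\rceil$. Then the graded complex
\begin{equation}\label{eqMP}
R\pi_*\big(\Omega^{n+\bullet}_{Y'}(\log B)(G)\otimes\pi^*\gr\sD_W\big)\quad\text{has cohomology only in degree }0.
\end{equation}
Adding a multiple of $\Div g$ to $G$ does not change this complex up to isomorphism. So \eqref{eqMP} applies to the two divisors on $Y'$
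\[
G^0=\big\lfloor\tfrac1a\Div\phi-\varepsilon\Div f\big\rfloor\ \le\ G^1=\big\lfloor\tfrac1a\Div\phi\big\rfloor,\qquad 0<\varepsilon\ll1\text{ rational}.
\]
The form $\omega$ is a section of $\Omega^n_{Y'}(\log B)(G)$ if and only if $\nu_k+G_k\ge0$ for all $k$. By Lemma \ref{lemExp}, this holds for $G=G^0+Q\le G^1$. It fails for $G^0$, whose coefficient along $Q$ is $-\nu_Q-1$. If $n_k=0$, then $\bN_k=\bm0$ and $G_k^0=G_k^1\ge0$.

\begin{lemma}\label{lemLat}
For $i=0,1$, the complex $K_W(G^i)$ is a single module $M_W^i$ in degree $0$. The natural maps $M_W^0\to M_W^1\to\cG_W$ are injective. The class of $\omega$ in $M_X^1/M_X^0$ has annihilator $(u)$ in $\C[u]$.
\end{lemma}
\begin{proof}
The cone of multiplication by $u$ on $\gr K_W(G^i)$ is the complex in \eqref{eqMP}. So $u$ is injective on the cohomology of $\gr K_W(G^i)$ in degree $0$, and surjective in the other degrees. As the grading is bounded below, the cohomology in the other degrees vanishes. By induction on $p$, every $F_pK_W(G^i)$ is then concentrated in degree $0$. Hence so is $K_W(G^i)$, and
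\[
\gr M_W^i=\mathcal H^0\gr K_W(G^i),\qquad F_0M^i_W=\pi_*\Omega^n_{Y'}(\log B)(G^i).
\]
Since $\gr M_W^i$ has no $u$-torsion, $M_W^i$ is torsion-free over $\C[u]$.

Starting from $G^i$, add components $B_k$ one at a time. At each step the polynomial in Lemma \ref{lemHom} is nonzero: either $n_k>0$, or $\bN_k=\bm0$ and the new coefficient of $B_k$ is positive. So $M_W^i\to\cG_W$ becomes an isomorphism over $\C(u)$. By torsion-freeness it is injective.

The divisor $G^1-G^0$ only involves components with $n_k>0$. By Lemma \ref{lemHom}, the kernel of $\gr M_X^0\to\gr M_X^1$ is killed by a power of $u$, so it is zero. It follows that $M_X^0\cap F_0M_X^1=F_0M_X^0$. Now $\omega$ lies in $F_0M_X^1$ but not in $F_0M_X^0$, so $\omega\notin M_X^0$.

Finally, $\omega$ comes from $K_X(G^0+Q)$. By Lemma \ref{lemHom}, its class modulo $M_X^0$ is killed by $\bN_Q\cdot\bs+\nu_Q+n_Qu=n_Qu$.
\end{proof}

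\begin{proposition}\label{propNV}
The perverse sheaf $\mathcal P$ is nonzero.
\end{proposition}
\begin{proof}
Tensor all $\C[u]$-modules with $A$, keeping the notation. By Lemma \ref{lemLat}, the class of $\omega$ in
\[
M_X^1/M_X^0=\mathcal H^0\rho_+(M_Y^1/M_Y^0)
\]
stays nonzero. Let $\mathcal N\subset\cM\subset\cG_Y$ be the submodule generated by $\omega$. Then $\cM_!\subset\mathcal N\subset M_Y^1$. Also $\cM_!\subset M_Y^0$, because $f\omega\in M_Y^0$. Away from $Q$ we have $\omega\in M_Y^0$, so the image of $\mathcal N$ in $M_Y^1/M_Y^0$ is supported on $Q$.

Write the image of $\omega$ in $\Psi=\Psi_\cC\oplus\Psi'$ as $\omega_\cC+\omega'$. The two summands have disjoint supports, so both are sections of the subsheaf $\mathcal N/\cM_!$. Since $\omega'$ vanishes near $Q$, it maps to zero in $M_Y^1/M_Y^0$. Thus $\omega_\cC$ and $\omega$ have the same image there.

A global section of a right $\sD_Y$-module defines a section of its $\mathcal H^0\rho_+$, functorially. It follows that $\omega_\cC$ defines a nonzero section of $\mathcal H^0\rho_+(M_Y^1/\cM_!)$. The map
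\[
\mathcal H^0\rho_+(M_Y^1/\cM_!)\longrightarrow\mathcal H^0\rho_+(\cG_Y/\cM_!)
\]
is injective, since $\mathcal H^{-1}\rho_+(\cG_Y/M_Y^1)=\ker(M_X^1\to\cG_X)=0$. So the class of $\omega_\cC$ in the target is nonzero. This class comes from $\mathcal H^0\rho_+\Psi_\cC$ through the inclusion $\Psi_\cC\subset\cG_Y/\cM_!$. Hence $\rho_+\Psi_\cC\ne0$.
\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{ThmC}.}
Choose the affine open set of \ref{subsNear} inside the given open set. At a general point $x$ of a component of its support, the nonzero perverse sheaf $\mathcal P$ has a nonzero stalk concentrated in one degree. By \eqref{eqstalk}, $\chi(\cC,x)\ne0$. This proves (1). Part (2) follows from Proposition \ref{propChi}.

In the situation of (3), $\mathcal P$ has finite support, so its stalks lie in degree $0$. The construction of $\mathcal P$ applies near any point of $X$, and \eqref{eqstalk} gives $(-1)^{n-1}\chi(\cC,x)\ge0$ for all $x$. By (1), applied to a small neighborhood, the inequality is strict at $x=\rho(Q)$. Summing over $x$ gives $\chi(\cC,X)\ne0$, and Proposition \ref{propChi} applies with $\Sigma=X$. \hfill$\Box$
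\end{subs}

\section{Examples}

\begin{example}\label{exMany}
Let $f=\prod_{i=1}^t(y^3-x^{3i})$ at the origin. The exceptional components $E_1,\ldots,E_t$ have $\nu_i=i+1$ and $N_i=3i(2t+1-i)/2$. Each of them meets three reduced branches. So each belongs to an admissible set for every $(\bm a,L)$, and only the log canonical threshold is remarkable. By the proof of Theorem \ref{ThmB}, all $-\nu_i/N_i$ are critical. Each value occurs at most twice, so there are at least $t/2$ of them.
\end{example}

\begin{example}\label{exCone}
Let $f$ define the cone over a smooth hypersurface of degree $d$ in $\bP^{n-1}$, with $d<n<2d$. The pair $(\C^n,\Div f)$ is log canonical, so $s=-1$ is the only value given by an lc divisor. Blow up the origin. For $s=-n/d$ and $p=(-1,-1)$ we find $J_s(p)=-1$ and $\ell_p(s)=n/d-1<1$. Thus $-n/d$ is critical.
\end{example}

\begin{example}\label{exHom}
Let $f_1,\ldots,f_r$ be homogeneous polynomials of degrees $d_i>0$ in $n$ variables. Suppose that $V=\bP^{n-1}\setminus\{\prod f_i=0\}$ is of log general type. Take a projective log resolution $\overline V\to\bP^{n-1}$ with boundary $\partial V=\overline V\setminus V$. The total space $Y$ of the pullback of $\cO(-1)$ is a log resolution of the tuple. Its zero section $E_0$ has hyperplane $\sum d_is_i+n=0$.

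The divisor $K_Y+E$ is the pullback of the big divisor $K_{\overline V}+\partial V$. So some multiple $a(K_Y+E)$ has a section $\phi\,\omega^{\otimes a}$ which vanishes on every component of $E$ except $E_0$. By Lemma \ref{lemExp}, $E_0$ is an lc divisor. If no other component is resonant, Theorem \ref{ThmC} shows that its hyperplane is polar, both globally and at the origin.
\end{example}

\begin{example}\label{exRes}
On $\C^3$ take
\[
f_1=xy^2z(z^3+xy^2),\qquad f_2=xy(y+z),\qquad H=\{7s_1+3s_2+3=0\}.
\]
The functions $a=xy^2/z^3$ and $b=z/y$ are coordinates on the torus of $\bP^2$. They identify $V$ with $(\bP^1\setminus\{0,-1,\infty\})^2$. By Example \ref{exHom}, $H$ is the hyperplane of the lc divisor $E_0$. We show that it is not polar.

We have $f_1=z^7a(1+a)$, $f_2=z^3a(1+b)$ and $dx\,dy\,dz=\pm z^2dz\,da\,db$. Parametrize $H$ by $(s_1,s_2)=(3t,-1-7t)$. For the component $E_k$ over a boundary curve of $\overline V$, the function $\ell_k|_H$ is one plus the order along that curve of
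\[
a^{-1-4t}(1+a)^{3t}(1+b)^{-1-7t}\,da\wedge db.
\]
On $\bP^1\times\bP^1$ these values are
\[
\begin{array}{c|cccccc}
&a=0&a=-1&a=\infty&b=0&b=-1&b=\infty\\ \hline
\ell_k|_H&-4t&1+3t&t&1&-7t&7t
\end{array}
\]
The coordinate lines of $\bP^2$ have $(\ord a,\ord b)=(1,0),(2,-1),(-3,1)$. So we obtain $\overline V$ from $\bP^1\times\bP^1$ by five toric blowups, adding the rays $(1,-1),(2,-1),(-1,1),(-2,1),(-3,1)$. Their values are $3t,-t,1+t,1+2t,1+3t$. Hence $E_0=\rho^{-1}(0)$ is the only component on $H$.

Write $\xi_k=\bL^{-\nu_k}\bm T^{\bN_k}$. The terms of \eqref{eqZ} involving $E_0$ vanish if $0\notin\Sigma$. Otherwise they add up to $(\bL-1)\xi_0/(1-\xi_0)$ times
\[
R=\sum_{I\not\ni0}[E^\circ_{I\cup\{0\}}]\prod_{k\in I}\frac{(\bL-1)\xi_k}{1-\xi_k}.
\]
Since $\gcd(7,3)=1$, reduction modulo $1-\xi_0$ is the substitution $T_1=\theta^3$, $T_2=\bL\theta^{-7}$. It sends $\xi_k$ to $\bL^{-c}\theta^m$, where $\ell_k|_H=c+mt$. The identity
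\[
\frac{\xi\xi'}{(1-\xi)(1-\xi')}=\frac{\xi\xi'}{1-\xi\xi'}\Big(1+\frac\xi{1-\xi}+\frac{\xi'}{1-\xi'}\Big)
\]
shows that the reduction of $R$ is unchanged by blowing up a node of the boundary. It can therefore be computed on $\bP^1\times\bP^1$, where it is a product of two factors. The factor for $b$ is
\[
(\bL-2)+(\bL-1)\Big(\frac{\bL^{-1}}{1-\bL^{-1}}+\frac{\theta^{-7}}{1-\theta^{-7}}+\frac{\theta^{7}}{1-\theta^{7}}\Big)=0.
\]
Thus $H\notin\Pol_\Sigma$ for every $\Sigma$.

The resonance class of $E_0$ has exactly one other member, the component over $b=0$. By Theorem \ref{ThmC}, its hyperplane $7s_1+3s_2+4=0$ is polar.
\end{example}

\begin{thebibliography}{BBNV25}

\bibitem[Bei87]{Bei} A.~Beilinson, \emph{How to glue perverse sheaves}, in Lecture Notes in Math. \textbf{1289}, Springer, 1987, 42--51.

\bibitem[BBNV25]{BBNV} T.~Biesbrouck, N.~Budur, J.~Nicaise, and W.~Veys, \emph{Birational zeta functions}, arXiv:2509.03352.

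\bibitem[BPSZ26]{BPSZ} N.~Budur, E.~de Lorenzo Poza, Q.~Shi, and H.~Zuo, \emph{A remarkable subset of poles of the motivic zeta function}, arXiv:2602.13508.

\bibitem[BSZ24]{BSZ24} N.~Budur, Q.~Shi, and H.~Zuo, \emph{Motivic principal value integrals for hyperplane arrangements}, arXiv:2411.01305.

\bibitem[BSZ26]{BSZ26} N.~Budur, Q.~Shi, and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[CKSZ26]{CKSZ} M.~\v Cmrlec, S.~Kurokboev, Q.~Shi, and H.~Zuo, \emph{A remarkable subset of polar hyperplanes of the multivariable motivic zeta function}, with an appendix by S.~Kurokboev, Q.~Shi, and H.~Zuo, arXiv preprint, November 2026.

\bibitem[DY26]{DY} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[DL92]{DL92} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

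\bibitem[EV87]{EV} H.~Esnault and E.~Viehweg, \emph{A remark on a non-vanishing theorem of P. Deligne and G. D. Mostow}, J. Reine Angew. Math. \textbf{381} (1987), 211--213.

\bibitem[Law91]{Law} J.~Lawrence, \emph{Polytope volume computation}, Math. Comp. \textbf{57} (1991), 259--271.

\bibitem[Loe88]{Loe88} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem[Loe90]{Loe90} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412} (1990), 75--96.

\bibitem[MP19]{MP} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[OX12]{OX} Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

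\bibitem[Rod04]{Rod04} B.~Rodrigues, \emph{Geometric determination of the poles of highest and second highest order of Hodge and motivic zeta functions}, Nagoya Math. J. \textbf{176} (2004), 1--18.

\bibitem[Rod05]{Rod05} B.~Rodrigues, \emph{On the geometric determination of the poles of Hodge and motivic zeta functions}, J. Reine Angew. Math. \textbf{578} (2005), 129--146.

\bibitem[Var87]{Var} A.~Varchenko, \emph{Combinatorics and topology of the disposition of affine hyperplanes in real space}, Funct. Anal. Appl. \textbf{21} (1987), 9--19.

\bibitem[Vey95]{Vey95} W.~Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. \textbf{87} (1995), 435--448.

\end{thebibliography}
\end{document}
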